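# A short proof of well-posedness for nonlocal mean field games with pseudomeasure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrose, Lopes Filho, Mazzucato and Nussenzveig Lopes proved existence and local uniqueness for a class of nonseparable mean field games with pseudomeasure initial data, when either the payoff or the Hamiltonian is small. We give a self-contained proof of about one page. The small-payoff case turns out to be the small-Hamiltonian case after a rescaling. This also weakens the hypotheses, so that quadratic Hamiltonians of any size are covered. The same estimates give strong and weak-∗ continuous dependence, without a compactness argument.

## 1. Setting and result

On $\mathbb T^d\times[0,T]$, consider

$$
\begin{aligned}
v_t+\Delta v+\nabla H_1(v,m)&=0, & v(T)&=\nabla G(m(T)),\\
m_t-\Delta m+\operatorname{div}(mH_2(v,m))&=0, & m(0)&=\mu,
\end{aligned}
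$$

where

$$H_i(v,m)=g_i(v)\int_{\mathbb T^d}f_i(v)\,m\,dx .$$

### Spaces

We identify $u=\sum_k u_ke^{ik\cdot x}$ with its Fourier coefficients, which are continuous in $t$ when they depend on time. Products are convolutions of coefficients, and $dx$ is normalized so that $\int u\,dx=u_0$.

Fix $T>0$ and $\alpha\in[0,1)$, and put $\beta=\alpha T$. We use the Banach spaces with norms

$$
\|u\|_{PM^a}=\sup_k e^{a|k|}|u_k|,\qquad
\|u\|_{B_{1,\beta}}=\sum_k(1+|k|)e^{\beta|k|}|u_k|,
$$

$$
\|u\|_{\mathcal B}=\sum_k e^{\beta|k|}\sup_t|u_k(t)|,\qquad
\|u\|_{\mathcal P}=\sup_{k,t}e^{\sigma(t)|k|}|u_k(t)|.
$$

For vector fields, $|u_k|$ is the Euclidean length and the spaces are written $\mathcal B^d$ and $\mathcal P^d$. The weight is

$$\sigma(t)=\beta-\gamma(T-t),\qquad \alpha\le\gamma\le2\alpha,\quad \gamma<1,$$

so that $|\sigma|\le\beta$ and $\sigma(T)=\beta$.

**The setting of [1] is $\gamma=\alpha$.** Then $\sigma(t)=\alpha t$, the space $\mathcal P$ is called $\mathcal{PM}^\alpha$, and $PM^{\sigma(0)}=PM^0$ is the space of pseudomeasures. Allowing $\gamma>\alpha$ costs nothing and is used in Section 3.

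The products $Z=\mathcal B^d\times\mathcal P$ and $W=\mathcal B\times\mathcal P^d$ carry the sum norms. We omit the subscript on a norm when the space is clear.

### Assumptions

These are Assumptions 1 and 2 of [1].

**(A1)** The maps $f_1,f_2,g_1:\mathcal B^d\to\mathcal B$ and $g_2:\mathcal B^d\to\mathcal B^d$ satisfy, for each $h\in\{f_1,f_2,g_1,g_2\}$,

$$
\|h(v)\|\le c_h\|v\|^{p_h},\qquad
\|h(v)-h(v')\|\le\tilde c_h\big(\|v\|^{\tilde p_h}+\|v'\|^{\tilde p_h}\big)\|v-v'\|,
$$

with constants $c_h,\tilde c_h>0$ and exponents $p_h,\tilde p_h\ge0$.

**(A2)** The map $G:PM^\beta\to B_{1,\beta}$ satisfies

$$
\|G(\nu)\|\le c_G\|\nu\|\Psi_1(\|\nu\|),\qquad
\|G(\nu)-G(\nu')\|\le\tilde c_G\Psi_2(\|\nu\|+\|\nu'\|)\|\nu-\nu'\|,
$$

with constants $c_G,\tilde c_G>0$ and nondecreasing $\Psi_1,\Psi_2:\mathbb R_+\to\mathbb R_+$.

We measure the size of the Hamiltonians by

$$
\eta(r)=\sum_{i=1}^2\Big(c_{f_i}c_{g_i}r^{p_{f_i}+p_{g_i}}+\tilde c_{f_i}c_{g_i}r^{\tilde p_{f_i}+p_{g_i}}+c_{f_i}\tilde c_{g_i}r^{p_{f_i}+\tilde p_{g_i}}\Big).
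$$

The number $\eta(1)$ is the quantity assumed small in [1, Theorem 1(b)].

A *mild solution* is a pair $z=(v,m)\in Z$ satisfying, mode by mode,

$$m(t)=e^{t\Delta}\mu-\int_0^te^{(t-s)\Delta}\operatorname{div}J(s)\,ds,\tag{1}$$

$$v(t)=e^{(T-t)\Delta}\nabla G(m(T))+\int_t^Te^{(s-t)\Delta}\nabla F(s)\,ds,\tag{2}$$

with sources

$$(F,J)=N(z):=\big(H_1(v,m),\;mH_2(v,m)\big).$$

**Theorem 1.** *Assume (A1) and (A2), and let $\|\mu\|_{PM^{\sigma(0)}}\le M$.*

*(a) Suppose that*

$$p_{f_1}+p_{g_1}>1,\qquad \tilde p_{f_1}+p_{g_1}>0,\qquad p_{f_1}+\tilde p_{g_1}>0,\qquad p_{f_2}+p_{g_2}>0.\tag{3}$$

*There is $\varepsilon>0$ such that, if $c_G+\tilde c_G<\varepsilon$, a mild solution exists and is unique in a ball of $Z$.*

*(b) For arbitrary exponents, there is $\varepsilon>0$ such that the same conclusion holds if $\eta(1)<\varepsilon$.*

*The threshold $\varepsilon$ depends only on $M,\gamma,\Psi_1,\Psi_2$ and the exponents, together with the constants of (A1) in case (a) and those of (A2) in case (b).*

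*Conventions.* The Duhamel integrals are printed with the opposite signs in [1]. This amounts to replacing $g_i$ by $-g_i$, which preserves (A1). Using unnormalized $dx$, or summing the norms of vector components, only changes constants by factors depending on $d$ and the exponents. The proof is unchanged if coefficients are merely Borel measurable in time.

### Previous work

Theorem 1 with $\gamma=\alpha$ is the main theorem of Ambrose, Lopes Filho, Mazzucato and Nussenzveig Lopes [1], except that in (a) they also assume

$$p_{f_2}+p_{g_2}>1,\qquad \tilde p_{f_2}+p_{g_2}>0,\qquad p_{f_2}+\tilde p_{g_2}>0.\tag{4}$$

I know of no other proof. Contraction in exponentially weighted Wiener algebras goes back to Duchon and Robert [2]. Ambrose [3] applied these spaces to nonseparable mean field games with regular data, treating both small data and small Hamiltonians. Other results under smallness conditions include [4, 5]. The spaces and the mode-by-mode estimates below come from [1, 2, 3].

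The proof in [1] works in a ball around the decoupled solution, with a radius that shrinks with $G$. Using three lemmas, it estimates three nonlinear terms twice each, once for invariance of the ball and once for contraction. Each of these six estimates is then checked in both regimes (a) and (b).

### What is new

We use the same fixed-point map, but three observations remove most of the work.

1. **For given sources the system is triangular.** The map therefore factors as $S\circ N$, where $S$ does not involve the Hamiltonians and $N$ does not involve the payoff. It suffices that $S$ be bounded and Lipschitz and that $N$ be small. Any sufficiently large ball about the origin works, and the composite terms are never expanded.

2. **Part (a) follows from part (b).** Trading small data for a small nonlinearity is a standard device. Here the point is to rescale $v$ while leaving $m$ alone. No further estimate is needed, and (4) is replaced by $p_{f_2}+p_{g_2}>0$.

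3. **The weight may be negative at $t=0$.** If $\gamma>\alpha$, every distribution is an admissible initial datum, and weak-∗ convergence of measures implies convergence in the data norm. This replaces the compactness proof of [1, Theorem 3].

For example, let $\varphi(x)$ be a trigonometric polynomial and take

$$H_1=|v|^2\int\varphi m\,dx,\qquad H_2=2v\int\varphi m\,dx.$$

Here $p_{f_i}=\tilde p_{f_i}=\tilde p_{g_2}=0$, $p_{g_1}=2$ and $\tilde p_{g_1}=p_{g_2}=1$. Thus (3) holds and (4) fails. For such quadratic problems [1, Remark 3] requires a small Hamiltonian. Theorem 1(a) shows that a small payoff suffices.

## 2. Proof of Theorem 1

The only outside result used is Banach's fixed-point theorem.

**Step 1: the nonlinearity.** Since $|\sigma|\le\beta$, the triangle inequality gives $\sigma(t)|k|\le\beta|j|+\sigma(t)|k-j|$. Inserting this in $(um)_k=\sum_ju_jm_{k-j}$ gives

$$\sup_t\Big|\int um\,dx\Big|\le\|um\|_{\mathcal P}\le\|u\|_{\mathcal B}\|m\|_{\mathcal P}.$$

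Hence $N$ maps $Z$ to $W$, and its $i$-th component is a multilinear expression of norm at most $1$ in $f_i(v)$, $g_i(v)$ and $i$ copies of $m$.

For $\|v\|\le r$, each factor $h(v)$ is bounded by $c_hr^{p_h}$ and has Lipschitz constant at most $2\tilde c_hr^{\tilde p_h}$. Multiplying these bounds, and changing one factor at a time for differences, we obtain for $R\ge1$

$$\max\big(\sup\|N\|,\ \operatorname{Lip}N\big)\le2R^2\eta(r)\quad\text{on }\{\|v\|\le r,\ \|m\|\le R\}.\tag{5}$$

**Step 2: the system with given sources.** Given $\mu$ and $w=(F,J)\in W$, formula (1) defines $m$, and then (2) defines $v$. Write $S(\mu,w)=(v,m)$ and $\kappa=1/(1-\gamma)$. Since $|k|^2\ge|k|$ on $\mathbb Z^d$ and $\sigma(t)-\sigma(s)=\gamma(t-s)$,

$$e^{\sigma(t)|k|}|m_k(t)|\le\|\mu\|+\|J\|\int_0^t|k|e^{-(1-\gamma)|k|(t-s)}ds,$$

$$|v_k(t)|\le|k|\,|G(m(T))_k|+\sup_\tau|F_k(\tau)|\int_t^T|k|e^{-|k|(s-t)}ds.$$

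The two integrals are at most $\kappa$ and $1$. Therefore

$$\|m\|\le\|\mu\|+\kappa\|J\|,\qquad \|v\|\le\|G(m(T))\|_{B_{1,\beta}}+\|F\|.$$

The same bounds hold for differences, because (1) is linear in $(\mu,J)$ and (2) is linear in $(G(m(T)),F)$.

Now restrict to $\|\mu\|\le M$ and $\|w\|\le1$. Then $\|m(T)\|_{PM^\beta}\le\|m\|\le\rho:=M+\kappa$. On this set (A2) gives

$$\|S(\mu,w)\|\le K,\qquad \|S(\mu,w)-S(\mu',w')\|\le L\big(\|\mu-\mu'\|+\kappa\|w-w'\|\big),\tag{6}$$

where $K=1+\rho+c_G\rho\Psi_1(\rho)$ and $L=1+\tilde c_G\Psi_2(2\rho)$.

**Step 3: part (b).** Fix any $R>K$, let $q$ be the largest exponent in (A1), and put

$$\varepsilon=(4\kappa LR^{2+2q})^{-1}.$$

If $\eta(1)<\varepsilon$, then $2R^2\eta(R)\le2R^{2+2q}\eta(1)\le1/(2\kappa L)\le1$. By (5), $N$ maps the ball $\{\|z\|\le R\}$ into the unit ball of $W$. By (5) and (6), the map $z\mapsto S(\mu,N(z))$ sends that ball into $\{\|z\|\le K\}$ and has Lipschitz constant at most $1/2$.

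Its fixed points are exactly the mild solutions. So there is exactly one mild solution with $\|z\|\le R$, and it satisfies $\|z\|\le K<R$.

**Step 4: part (a).** Let $\lambda>0$ and divide (2) by $\lambda$. The pair $(\lambda\bar v,m)$ is a mild solution if and only if $(\bar v,m)$ is a mild solution of the problem with $f_i,g_1,g_2,G$ replaced by

$$f_i(\lambda\,\cdot),\qquad \lambda^{-1}g_1(\lambda\,\cdot),\qquad g_2(\lambda\,\cdot),\qquad \lambda^{-1}G.$$

Replacing $h$ by $h(\lambda\,\cdot)$ keeps the exponents, multiplies $c_h$ by $\lambda^{p_h}$, and multiplies $\tilde c_h$ by $\lambda^{1+\tilde p_h}$. So the six terms of $\eta(1)$ are multiplied by $\lambda$ raised to the powers

$$
\begin{array}{lll}
p_{f_1}+p_{g_1}-1,\quad&\tilde p_{f_1}+p_{g_1},&p_{f_1}+\tilde p_{g_1},\\
p_{f_2}+p_{g_2},&1+\tilde p_{f_2}+p_{g_2},\quad&1+p_{f_2}+\tilde p_{g_2}.
\end{array}
$$

All six are positive by (3). Choose $\lambda$ so small that the rescaled $\eta(1)$ is below the threshold of part (b) for payoff constants $c_G=\tilde c_G=1$, and set $\varepsilon=\lambda$.

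If $c_G+\tilde c_G<\varepsilon$, then $\lambda^{-1}G$ satisfies (A2) with both constants equal to $1$. Step 3 then gives exactly one mild solution in the open set $\{\lambda^{-1}\|v\|+\|m\|<R\}$. This set contains a ball about the solution. ∎

## 3. Continuous dependence

This section is not needed for Theorem 1. It shows that (5) and (6) also give the two continuity results of [1]. Let $M\ge1$, and let $\kappa$ and $L$ be as in Step 2.

**Theorem 2.** *Assume (A1) and (A2). Let $z,z'$ be mild solutions with data $\mu,\mu'$, both lying in $\{\|v\|\le r,\ \|m\|\le M\}$. If*

$$4\kappa LM^2\eta(r)\le1,\tag{7}$$

*then $\|z-z'\|\le2L\|\mu-\mu'\|_{PM^{\sigma(0)}}$.*

*Proof.* Both data have norm at most $M$, since $\mu=m(0)$ and $\mu'=m'(0)$. By (5) and (7), $N(z)$ and $N(z')$ lie in the unit ball of $W$, and $\kappa L\|N(z)-N(z')\|\le\frac12\|z-z'\|$. Hence (6) gives $\|z-z'\|\le L\|\mu-\mu'\|+\frac12\|z-z'\|$. ∎

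Condition (7) holds if $r$ is small and the six powers in $\eta(r)$ are positive. It also holds if $r=M$ and $\eta(1)$ is small. These are the two cases of [1, Theorem 2], where we read one copy of the repeated condition $p_{f_i}+\tilde p_{g_i}>0$ as $\tilde p_{f_i}+p_{g_i}>0$.

*Remark.* Our threshold and Lipschitz constant depend on $G$ through $L$. The constant stated in [1, Theorem 2] is $4$, which we recover when $L\le2$. No constant independent of $G$ is possible. To see this, take $H_1=H_2=0$ and $G(\nu)=A\cos x_1\int\nu\,dx$, with constant data $\mu=\delta>0$ and $\mu'=0$. Then $v=-A\delta e^{-(T-t)}\sin x_1\,e_1$ and $v'=0$, so $\|v-v'\|\ge A\|\mu-\mu'\|$ however small $\delta$ is.

**Corollary 3.** *Assume (A1), (A2) and (7), with $\alpha>0$ and $\alpha<\gamma<\min(2\alpha,1)$. Let $(v^n,m^n)$, for $n\in\mathbb N\cup\{\infty\}$, be mild solutions with data $\mu^n$, such that $\|v^n\|_{\mathcal B}\le r$ and $\|m^n\|_{\mathcal{PM}^\alpha}\le M$. Suppose that $\mu^n_k\to\mu^\infty_k$ for every $k$.*

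*Then $v^n\to v^\infty$ in $\mathcal B^d$, and hence uniformly on $\mathbb T^d\times[0,T]$. For each $t>0$, $m^n(t)\to m^\infty(t)$ uniformly on $\mathbb T^d$.*

*Proof.* Since $\sigma(t)\le\alpha t$, we have $\|m^n\|_{\mathcal P}\le M$. Put $\theta=-\sigma(0)=(\gamma-\alpha)T>0$. Theorem 2 gives

$$\|v^n-v^\infty\|_{\mathcal B}+\|m^n-m^\infty\|_{\mathcal P}\le2L\sup_ke^{-\theta|k|}|\mu^n_k-\mu^\infty_k|.\tag{8}$$

The differences on the right are bounded by $2M$ and tend to zero for each $k$, so the supremum tends to zero. In particular $m^n_k(t)\to m^\infty_k(t)$ for all $k$ and $t$. For $t>0$, the bound $|m^n_k(t)|\le Me^{-\alpha t|k|}$ and dominated convergence give $\sum_k|m^n_k(t)-m^\infty_k(t)|\to0$. ∎

Weak-∗ convergence of measures implies convergence of each Fourier coefficient, so Corollary 3 gives the conclusion of [1, Theorem 3].

The proof also gives a rate. If the data are probability measures, then $|\mu^n_k-\mu^\infty_k|\le|k|\,W_1(\mu^n,\mu^\infty)$, where $W_1$ is the Wasserstein distance, because $e^{-ik\cdot x}$ is $|k|$-Lipschitz. The right side of (8) is therefore at most $\frac{2L}{e\theta}W_1(\mu^n,\mu^\infty)$.
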